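\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}{(-\Delta)^s}
\newcommand{\Iin}{I_{\rm in}}
\newcommand{\Iout}{I_{\rm out}}

\begin{document}

\title[A short proof of the fractional Pohozaev identity]{A short proof of the Pohozaev identity for the fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be a bounded solution of $\fl u=f(u)$ in a bounded $C^{1,1}$ domain $\Omega$, with $u=0$ outside $\Omega$, and let $\delta$ be the distance to $\partial\Omega$. A theorem of Ros-Oton and Serra states that $u/\delta^s$ is H\"older continuous in $\overline\Omega$ and that $u$ satisfies a Pohozaev identity. We give a short proof of both assertions.

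The identity comes from the two one-sided derivatives of an exact scaling relation. The solution is never mollified, cut off or localized, and star-shapedness plays no role. The H\"older continuity comes from the Poisson formula in a tangent ball, with no Harnack inequality and no iteration over scales.
\end{abstract}

\maketitle

\section{Introduction and results}

Fix $n\ge1$, $0<s<1$, and a bounded domain $\Omega\subset\R^n$. This note concerns the Dirichlet problem
\begin{equation}\label{eq}
\fl u=f(u)\ \text{ in }\Omega,\qquad u=0\ \text{ in }\R^n\setminus\Omega.
\end{equation}
In terms of the second difference $D_yu(x)=2u(x)-u(x+y)-u(x-y)$, the operator is
\begin{equation}\label{laps}
\fl u(x)=\frac{c_{n,s}}2\int_{\R^n}\frac{D_yu(x)}{|y|^{n+2s}}\,dy,
\qquad c_{n,s}=\frac{s4^s\,\Gamma(\frac n2+s)}{\pi^{n/2}\,\Gamma(1-s)}.
\end{equation}
We write $\delta(x)={\rm dist}(x,\partial\Omega)$ for all $x\in\R^n$, $\nu$ for the outer unit normal, and $a_\pm=\max\{\pm a,0\}$.

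Ros-Oton and Serra extended the classical identity of Pohozaev \cite{P} to \eqref{eq}. Our purpose is to give a simple proof of their result.

\begin{thm}[{\cite[Theorem 1.1]{RS2}}]\label{main}
Suppose that $\Omega$ is bounded and of class $C^{1,1}$, that $f$ is locally Lipschitz, and that $u$ is a bounded solution of \eqref{eq}. Then $u/\delta^s|_\Omega$ extends to a function in $C^\alpha(\overline\Omega)$ for some $\alpha\in(0,1)$. Moreover, with $F(t)=\int_0^tf$,
\[
(2s-n)\int_\Omega uf(u)\,dx+2n\int_\Omega F(u)\,dx
=\Gamma(1+s)^2\int_{\partial\Omega}\Big(\frac u{\delta^s}\Big)^2(x\cdot\nu)\,d\sigma.
\]
\end{thm}

By a solution we mean a weak solution in $H^s(\R^n)$. For bounded $u$ this is the same as a viscosity solution; see \cite[Remark 1.5]{RS2}.

The proof in \cite{RS2} determines the logarithmic singularity and the jump of $(-\Delta)^{s/2}u$ along $\partial\Omega$, and differentiates a singular one-dimensional integral built from them. This settles star-shaped domains, and a partition of unity then gives the general case. The method was extended to anisotropic operators in \cite{RSV}.

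Several other approaches are now available. Grubb \cite{Gr} factorizes pseudodifferential operators in smooth domains. Dipierro, Ros-Oton, Serra and Valdinoci \cite{DRSV} reduce the related integration by parts formula to a half-space. Djitte, Fall and Weth \cite{DFW1,DFW2} cut $u$ off near the boundary and analyze the resulting commutator, using a gradient estimate for $u/\delta^s$. Ortega \cite{O}, who treats the fractional $p$-Laplacian in $C^2$ domains, shows that the energy remainder of a deformation of $u$ concentrates at the boundary. The work closest to ours is that of H.~Chen and R.~Chen \cite{CC}, discussed below. All of these rest on a separately developed boundary regularity theory. For \eqref{eq}, that theory was obtained in \cite{RS1} by a nonlocal version of Krylov's method.

We deduce Theorem \ref{main} from two independent propositions, and we prove both. The first contains all the regularity that we need.

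\begin{prop}\label{reg}
Under the assumptions of Theorem \ref{main}, $u/\delta^s|_\Omega$ extends to a function in $C^{s/4}(\overline\Omega)$. In addition, $u\in C^{1,s}_{\rm loc}(\Omega)$ and
\begin{equation}\label{int}
|\nabla u(x)|\le C\delta(x)^{s-1},\qquad
[\nabla u]_{C^s(B_{\delta(x)/2}(x))}\le C\delta(x)^{-1}\qquad\text{for all }x\in\Omega.
\end{equation}
\end{prop}

The second is the identity itself. It includes \cite[Proposition 1.6]{RS2}, and it requires only continuity of $u/\delta^s$.

\begin{prop}\label{poh}
Let $\Omega$ be bounded and of class $C^{1,1}$, and let $u:\R^n\to\R$ vanish outside $\Omega$. Suppose that $u\in C^{1,s}_{\rm loc}(\Omega)$ satisfies \eqref{int}, that $\fl u$ is bounded in $\Omega$, and that $u/\delta^s|_\Omega$ extends to a function $\psi\in C(\overline\Omega)$. Then
\begin{equation}\label{id}
2\int_\Omega(x\cdot\nabla u)\fl u\,dx+\Gamma(1+s)^2\int_{\partial\Omega}\psi^2\,(x\cdot\nu)\,d\sigma
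=(2s-n)\int_\Omega u\fl u\,dx.
\end{equation}
\end{prop}

Here is the idea behind Proposition \ref{poh}. Since $\fl$ is symmetric and homogeneous, the function
\[
I(\lambda)=\int_{\R^n}u(\lambda x)\,\fl u(x)\,dx,\qquad\lambda>0,
\]
satisfies
\begin{equation}\label{sym}
I(\lambda)=\lambda^{2s-n}I(1/\lambda).
\end{equation}
In general $I$ has a corner at $\lambda=1$, and \eqref{sym} prescribes the sum of the two slopes:
\begin{equation}\label{slopes}
I'(1^+)+I'(1^-)=(2s-n)I(1).
\end{equation}
This equality is \eqref{id}. The integral over $\Omega$ contributes $\int_\Omega(x\cdot\nabla u)\fl u$ to each slope. The rest of $I(\lambda)$ comes from the thin layer $\lambda^{-1}\Omega\setminus\Omega$, where \eqref{laps} is a nonsingular integral. For $\lambda<1$ the layer produces the part of the boundary term where $x\cdot\nu>0$, and for $\lambda>1$ the part where $x\cdot\nu<0$.

Some of these ingredients are known. Differentiating in $\lambda$ is the starting point of \cite{RS2}, where star-shapedness and the restriction $\lambda>1$ serve to make the layer empty. Fern\'andez-Real and Ros-Oton \cite{FR} expanded $\fl u$ outside the domain, and integrated it over a thin layer, to find the constant $\Gamma(1+s)$ in the one-phase problem. Chen and Chen \cite{CC} used such an exterior expansion to prove a Pohozaev identity for the operator with symbol $|\xi|^{2s}\log|\xi|^2$. Our computation in the layer, including the Beta integrals, is a version of the one in these two papers.

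To reach the identity, \cite{CC} rules out a distribution supported on $\partial\Omega$, proves a Pohozaev formula for smooth functions, applies it to mollifications of $u$, and passes to the limit by rescaling their gradients. Our first contribution is that \eqref{sym}, which follows from Fubini's theorem, replaces all of these steps. The second is the short proof of Proposition \ref{reg}, whose main point is Step 3 in Section \ref{sec3}. The barrier and the final interpolation in that section follow \cite{RS1}, and comparison with tangent balls is a classical device in the potential theory of $\fl$; see \cite{CS,K}.

Section \ref{sec2} proves Proposition \ref{poh} and deduces Theorem \ref{main}. Section \ref{sec3} proves Proposition \ref{reg}; a reader content to quote the regularity from \cite{RS1}, as \cite{RS2} does, may skip it. Two elementary integrals are evaluated in the Appendix.

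\section{Dilations: proof of the Pohozaev identity}\label{sec2}

We use the following standard properties of a bounded $C^{1,1}$ domain. There is $\rho>0$ such that, for every $z\in\partial\Omega$, the ball $B_\rho(z-\rho\nu(z))$ lies in $\Omega$ and the ball $B_\rho(z+\rho\nu(z))$ lies outside $\Omega$. The normal coordinates $(z,t)\mapsto x=z+t\nu(z)$ are bi-Lipschitz from $\partial\Omega\times(-\rho,\rho)$ onto $\{\delta<\rho\}$, and
\[
\delta(x)=|t|,\qquad dx=J(z,t)\,dt\,d\sigma(z),\qquad |J(z,t)-1|\le C|t|.
\]
In particular $\delta^{-s}$ and $\delta^{s-1}$ are locally integrable in $\R^n$. When $n=1$, $\sigma$ is the counting measure.

\begin{proof}[Proof of Proposition \ref{poh}]
Since $\psi$ is bounded, $|u|\le C\delta^s$ in $\R^n$. For $z\in\partial\Omega$, the two tangent balls give ${\rm dist}(z+y,\R^n\setminus\Omega)=(-y\cdot\nu(z))_++O(|y|^2)$. By the continuity of $\psi$, it follows that
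\begin{equation}\label{blow}
\eps^{-s}u(z+\eps y_\eps)\longrightarrow\psi(z)\,(-y\cdot\nu(z))_+^s
\qquad\text{if }\eps\downarrow0\text{ and }y_\eps\to y.
\end{equation}

\smallskip
\emph{Step 1: the scaling relation.} Let $x\notin\partial\Omega$. If $|y|<\delta(x)/2$, then $|D_yu(x)|\le C|y|^{1+s}/\delta(x)$; this follows from \eqref{int} if $x\in\Omega$, and $D_yu(x)=0$ otherwise. If $|y|\ge\delta(x)/2$, then $\delta\le3|y|$ at $x$ and at $x\pm y$, so $|D_yu(x)|\le C|y|^s$. Therefore
\[
\int_{\R^n}\frac{|D_yu(x)|}{|y|^{n+2s}}\,dy\le C\delta(x)^{-s}.
\]
The right side is locally integrable, so for every $\lambda>0$ the double integral defining $I(\lambda)$ converges absolutely. We integrate first in $x$, move $D_y$ to the other factor by translating $x$, and then replace $(x,y)$ by $(x/\lambda,y/\lambda)$:
\begin{align*}
I(\lambda)&=\frac{c_{n,s}}2\int_{\R^n}\int_{\R^n}u(\lambda x)\,D_yu(x)\,dx\,\frac{dy}{|y|^{n+2s}}\\
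&=\frac{c_{n,s}}2\int_{\R^n}\int_{\R^n}u(x)\,(D_{\lambda y}u)(\lambda x)\,dx\,\frac{dy}{|y|^{n+2s}}
=\lambda^{2s-n}I(1/\lambda).
\end{align*}
This is \eqref{sym}. We now write $I=\Iin+\Iout$, according to whether $x\in\Omega$ or $x\notin\overline\Omega$.

\smallskip
\emph{Step 2: the interior part.} The function $u$ is continuous and vanishes outside $\Omega$, and $\nabla u\in L^1(\Omega)$ by \eqref{int}. Hence $u\in W^{1,1}(\R^n)$. As its support is compact, $(u(\lambda x)-u(x))/(\lambda-1)\to x\cdot\nabla u$ in $L^1(\R^n)$ when $\lambda\to1$. Since $\fl u$ is bounded in $\Omega$,
\begin{equation}\label{in}
\Iin'(1)=\int_\Omega(x\cdot\nabla u)\fl u\,dx.
\end{equation}

\smallskip
\emph{Step 3: the exterior part.} If $x\notin\overline\Omega$, then $u=0$ in $B_{\delta(x)}(x)$, and so
\[
\fl u(x)=-\frac{c_{n,s}}{\delta(x)^{2s}}\int_{|w|>1}\frac{u(x+\delta(x)w)}{|w|^{n+2s}}\,dw.
\]
Let $\lambda=1\pm\eps$ with $\eps>0$ small, and put $M=2\sup_{y\in\Omega}|y|$. If $x\notin\overline\Omega$ and $\lambda x\in\Omega$, then $\delta(x)\le\eps|x|\le M\eps$. In $\Iout(\lambda)$ we may thus substitute $x=z+\eps\tau\nu(z)$, with $z\in\partial\Omega$ and $0<\tau\le M$. This gives
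\[
\frac{\Iout(1\pm\eps)}\eps=-c_{n,s}\int_{\partial\Omega}\int_0^M\!\!\int_{|w|>1}
\frac{u(x\pm\eps x)}{\eps^s}\,\frac{u(x+\eps\tau w)}{(\eps\tau)^s}\,
\frac{J(z,\eps\tau)}{\tau^s|w|^{n+2s}}\,dw\,d\tau\,d\sigma(z).
\]
Because $x\notin\Omega$, we have $|u(x+y)|\le C|y|^s$ for all $y$. The integrand is therefore dominated by the integrable function $C\tau^{-s}|w|^{-n-s}$. By \eqref{blow}, its first two factors converge to
\[
\psi(z)\,(\mp z\cdot\nu(z)-\tau)_+^s\qquad\text{and}\qquad\psi(z)\,(-w\cdot\nu(z)-1)_+^s.
\]
In the limit the variables $\tau$ and $w$ separate. Set
\begin{equation}\label{kappa}
\kappa_1=\int_0^1\frac{(1-\tau)^s}{\tau^s}\,d\tau,\qquad
\kappa_2=c_{n,s}\int_{\R^n}\frac{(w_n-1)_+^s}{|w|^{n+2s}}\,dw,
\end{equation}
and note that $\int_0^M(a-\tau)_+^s\tau^{-s}d\tau=\kappa_1a_+$ for $a\le M$. Dominated convergence and a rotation in $w$ yield
\[
\lim_{\eps\downarrow0}\frac{\Iout(1\pm\eps)}\eps=-\kappa_1\kappa_2\int_{\partial\Omega}\psi^2\,(z\cdot\nu)_\mp\,d\sigma.
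\]
Now $\Iout(1)=0$, and $\kappa_1\kappa_2=\Gamma(1+s)^2$ by the Appendix. So both one-sided derivatives of $\Iout$ at $1$ exist and, since $a_+-a_-=a$,
\begin{equation}\label{out}
\Iout'(1^+)+\Iout'(1^-)=\Gamma(1+s)^2\int_{\partial\Omega}\psi^2\,(z\cdot\nu)\,d\sigma.
\end{equation}

We may now differentiate \eqref{sym} from the right at $\lambda=1$, which gives \eqref{slopes}. Inserting \eqref{in} and \eqref{out}, we obtain \eqref{id}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{reg} gives the first assertion. Since $1+s>2s$, it also shows that \eqref{eq} holds pointwise, and so Proposition \ref{poh} applies. The function $F(u)$ is in $W^{1,1}(\R^n)$ and vanishes outside $\Omega$. Hence
\[
\int_\Omega(x\cdot\nabla u)f(u)\,dx=\int_{\R^n}x\cdot\nabla F(u)\,dx=-n\int_\Omega F(u)\,dx,
\]
and \eqref{id} becomes the identity in the theorem.
\end{proof}

\section{Behavior of $u/\delta^s$ near $\partial\Omega$}\label{sec3}

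It remains to prove Proposition \ref{reg}. Besides the comparison principle for weak solutions (see \cite[Section 4]{R}), we use three classical facts, all of them about balls.

\smallskip\noindent
(F1) \emph{Two explicit solutions.} The function $\varphi(x)=(1-|x|^2)_+^s$ is in $H^s(\R^n)$, and $\fl\varphi$ equals a constant $b>0$ in $B_1$ \cite{Ge}. Its Kelvin transform
\[
\varphi^*(x)=|x|^{2s-n}\varphi(x/|x|^2)=|x|^{-n}(|x|^2-1)_+^s
\]
is therefore in $H^s_{\rm loc}(\R^n)$, and $\fl\varphi^*=b|x|^{-n-2s}$ for $|x|>1$; see \cite[Appendix A]{RS1}.

\smallskip\noindent
(F2) \emph{The Poisson formula} \cite{Ri,B}. Given $v\in C_c(\R^n)$, let $h=v$ outside $B_1$ and
\[
h(x)=a_{n,s}\int_{|y|>1}\Big(\frac{1-|x|^2}{|y|^2-1}\Big)^s\frac{v(y)}{|x-y|^n}\,dy\qquad\text{for }x\in B_1,
\]
where $a_{n,s}=\Gamma(n/2)\pi^{-1-n/2}\sin(\pi s)$. Then $h\in C(\R^n)\cap C^\infty(B_1)$ and $\fl h=0$ in $B_1$.

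\smallskip\noindent
(F3) \emph{Interior estimates} (\cite[Section 2]{S}; for this local form see \cite[Section 2]{RS1}). Let $0\le\beta<1$, $0<\gamma<\beta+2s$ and $0<r<R$. If $v\in L^\infty(\R^n)$ and $\fl v=g$ in $B_R$ in the sense of distributions, then
\[
\|v\|_{C^\gamma(B_r)}\le C\Big(\|g\|_{C^\beta(B_R)}+\|v\|_{C^\beta(B_R)}+\int_{\R^n}\frac{|v(y)|\,dy}{(1+|y|)^{n+2s}}\Big).
\]
Here $C$ is independent of $v$ and $g$, $C^0$ stands for $L^\infty$, and $C^{1+s}$ stands for $C^{1,s}$.

\begin{proof}[Proof of Proposition \ref{reg}]
After a dilation, which multiplies $f$ by a constant, we may assume that the radius $\rho$ of Section \ref{sec2} equals $1$. Put $\psi=u/\delta^s$ in $\Omega$. Constants may depend on $n$, $s$, $\Omega$, $f$ and $\|u\|_{L^\infty}$. By (F3), $u$ is continuous in $\Omega$.

\smallskip
\emph{Step 1: $\psi$ is bounded.} Let $z\in\partial\Omega$ and $p=z+\nu(z)$. By (F1), the fractional Laplacian of $\varphi^*(\cdot-p)\ge0$ is at least $b(1+{\rm diam}\,\Omega)^{-n-2s}$ in $\Omega$. Multiplying this barrier by a cutoff with values in $[0,1]$, equal to $1$ near $\overline\Omega$, puts it in $H^s(\R^n)$ and can only increase its fractional Laplacian in $\Omega$. As $f(u)$ is bounded, comparison gives
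\begin{equation}\label{barrier}
|u(x)|\le C(|x-p|^2-1)_+^s\qquad\text{for all }x\in\R^n,
\end{equation}
with $C$ independent of $z$. Taking $z$ nearest to $x$, we find $|u|\le C\delta^s$. In particular $u\in C_c(\R^n)$.

\smallskip
\emph{Step 2: interior bounds.} Let $x\in\Omega$, $d=\delta(x)$ and $v(y)=d^{-s}u(x+dy)$. Then
\[
|v(y)|\le C(1+|y|)^s\ \text{ in }\R^n,\qquad\fl v=g:=d^sf(d^sv)\ \text{ in }B_1.
\]
The integral in (F3) is thus bounded independently of $x$. Since $f$ is Lipschitz on the range of $u$, we also have $\|g\|_{C^\beta}\le C(1+\|v\|_{C^\beta})$ on every ball, for $0\le\beta<1$. Apply (F3) finitely many times on shrinking balls, starting from $\beta=0$ and raising the exponent by at most $s$ each time. This gives $\|v\|_{C^{1-s/2}(B_{3/4})}\le C$. One more application gives $\|v\|_{C^{1+s}(B_{1/2})}\le C$, and \eqref{int} follows.

\smallskip
\emph{Step 3: oscillation along a normal.} We claim that, for every $z\in\partial\Omega$,
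\begin{equation}\label{osc}
\big|\psi(z-t\nu(z))-\psi(z-t'\nu(z))\big|\le Cd^{s/2}\qquad\text{if }0<t,t'\le d\le\tfrac14.
\end{equation}
Choose coordinates in which $z=0$ and $-\nu(z)=e=(0,\dots,0,1)$. Put $r=\sqrt d\le\frac12$ and $v(y)=r^{-s}u(ry)$. By \eqref{barrier} with $p=-e$, and because $B_r(re)\subset\Omega$,
\begin{equation}\label{v}
|v(y)|\le C(|y|^2+2y_n)_+^s\ \text{ in }\R^n,\qquad|\fl v|\le Cr^s\ \text{ in }B_1(e).
\end{equation}
Let $h$ be given by (F2) for $v$ and the ball $B_1(e)$. For $C$ large, the continuous functions $\pm(v-h)-Cr^s\varphi(\cdot-e)$ vanish outside this ball and have nonpositive fractional Laplacian in it. By \eqref{laps} they cannot have a positive maximum, so $|v-h|\le Cr^s\varphi(\cdot-e)$. Evaluate this at $te$, for $0<t\le r$, and divide by $\varphi(te-e)=t^s(2-t)^s$. Since $v(te)=t^s\psi(rte)$, the result is
\begin{equation}\label{H}
\Big|\frac{\psi(rte)}{(2-t)^s}-H(t)\Big|\le Cr^s,\qquad
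H(t)=a_{n,s}\int_E\frac{v(y)}{(|y|^2-2y_n)^s}\,\frac{dy}{|y-te|^n}.
\end{equation}
Here $E=\{2|y_n|<|y|^2\}$ is the region outside both $\overline{B_1(e)}$ and $\overline{B_1(-e)}$; recall that $v=0$ in the second ball.

For $y\in E$ and $0\le t\le r$ we have $|y-te|^2\ge(1-t)|y|^2\ge|y|^2/2$. Hence the oscillation of $t\mapsto|y-te|^{-n}$ on $[0,r]$ is at most
\[
C|y|^{-n}\min\{1,r/|y|\}\le Cr^s|y|^{-n-s}.
\]
We use \eqref{v} and then the inversion $y=\xi/|\xi|^2$, which turns $E$ into a slab. For $t,t'\in(0,r]$ we obtain
\begin{align*}
|H(t)-H(t')|&\le Cr^s\int_E\Big(\frac{|y|^2+2y_n}{|y|^2-2y_n}\Big)^s\frac{dy}{|y|^{n+s}}\\
&=Cr^s\int_{|\xi_n|<1/2}\Big(\frac{1+2\xi_n}{1-2\xi_n}\Big)^s\frac{d\xi}{|\xi|^{n-s}}.
\end{align*}
The last integral converges at the origin because $s>0$, at $\xi_n=\frac12$ because $s<1$, and at infinity because $n-s>n-1$. Since $\psi$ is bounded and $|(2-t)^{-s}-2^{-s}|\le Cr$, \eqref{H} now gives $|\psi(rte)-\psi(rt'e)|\le Cr^s$ for $t,t'\in(0,r]$. This is \eqref{osc}.

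\smallskip
\emph{Step 4: H\"older continuity.} By Steps 1 and 2, $\psi$ is bounded and locally Lipschitz in $\Omega$, with $|\nabla\psi|\le C/\delta$ almost everywhere. Treating separately the cases $|x-y|<d/2$ and $|x-y|\ge d/2$, we see that
\begin{equation}\label{lip}
|\psi(x)-\psi(y)|\le C|x-y|/d\qquad\text{for }x,y\in\Omega\cap\{\delta\ge d\}.
\end{equation}
Now let $x,y\in\Omega$ with $0<|x-y|\le\frac1{16}$, and take $d=|x-y|^{1/2}$. If $\delta(x)<d$, move $x$ inward along its normal to the point $x'$ with $\delta(x')=d$; otherwise put $x'=x$. Define $y'$ in the same way. If either point moves, then both lie in $\{\delta<\frac12\}$, where the operation is $z-t\nu(z)\mapsto z-\max\{t,d\}\nu(z)$. As normal coordinates are bi-Lipschitz, $|x'-y'|\le C|x-y|$. By \eqref{osc} and \eqref{lip},
\[
|\psi(x)-\psi(y)|\le Cd^{s/2}+C|x'-y'|/d\le C|x-y|^{s/4}.
\]
Being bounded, $\psi$ therefore extends to a function in $C^{s/4}(\overline\Omega)$.
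\end{proof}

\appendix
\section{The constants $\kappa_1$ and $\kappa_2$}

The first integral in \eqref{kappa} is a Beta integral, and $\kappa_1=\Gamma(1+s)\Gamma(1-s)$. In the second we substitute $w=(\xi,1)/t$, with $\xi\in\R^{n-1}$ and $0<t<1$:
\begin{align*}
\kappa_2&=c_{n,s}\int_{\R^{n-1}}\frac{d\xi}{(1+|\xi|^2)^{\frac n2+s}}\int_0^1t^{s-1}(1-t)^s\,dt\\
&=\frac{s4^s\,\Gamma(\frac n2+s)}{\pi^{n/2}\,\Gamma(1-s)}\cdot
\frac{\pi^{(n-1)/2}\,\Gamma(\frac12+s)}{\Gamma(\frac n2+s)}\cdot
\frac{\Gamma(s)\Gamma(1+s)}{\Gamma(1+2s)}
=\frac{\Gamma(1+s)}{\Gamma(1-s)}.
\end{align*}
For $n=1$ the integral in $\xi$ is read as $1$. The last equality is the duplication formula $s4^s\Gamma(s)\Gamma(\frac12+s)=\sqrt\pi\,\Gamma(1+2s)$. Thus $\kappa_1\kappa_2=\Gamma(1+s)^2$.

\end{document}
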